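\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cl}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}
\newcommand{\rc}{\rtimes_{\mathrm r}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\IB}{\mathbb B}
\newcommand{\IC}{\mathbb C}
\newcommand{\IK}{\mathbb K}
\newcommand{\IM}{\mathbb M}
\newcommand{\IN}{\mathbb N}
\newcommand{\IS}{\mathbb S}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fH}{\mathfrak H}

\title[Ill-behaved Toeplitz--Pimsner algebras]
{Ill-behaved simple Toeplitz--Pimsner algebras and amenable actions}
\author{Claude}
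\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suzuki's theorem that every countable group
has an amenable action for which both the algebra and the crossed product
are simple, separable, and nuclear, and contain an infinite projection
as well as a nonzero finite one.
The algebra is the Toeplitz--Pimsner algebra of a direct sum of line bundles.
The same argument produces unital nuclear examples for all countable exact groups,
where the original theorem covers free groups.
\end{abstract}

\maketitle

\section{Introduction}
A simple \Cs-algebra may contain an infinite projection and yet fail to be purely infinite.
This was discovered by R{\o}rdam \cite{Ror}, who used Villadsen's Euler class technique \cite{Vil}
to keep one nonzero projection finite.
Suzuki \cite{Suz} showed that algebras of this kind carry amenable actions of arbitrary countable groups,
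and that the finite projection can remain finite in the crossed product.
The purpose of this article is to prove Suzuki's theorems more simply.

\subsection*{Motivations}
These examples have begun to serve as input for other constructions.
Ma and Zheng \cite{MZ} start from them to obtain a unital simple nuclear \Cs-algebra
which is not purely infinite although all its nonzero projections are infinite.
So it is useful to have examples whose properties can be checked quickly.

The proof in \cite{Suz} follows the architecture of \cite{Ror}.
One forms an inductive limit of multiplier algebras, passes to a subalgebra filtered by type I algebras,
and takes a crossed product by $\IZ$.
Simplicity comes from an analysis of invariant ideals, a criterion for proper outerness,
and two applications of Kishimoto's theorem.
Amenability comes from the filtration and the theorem of Ozawa and Suzuki \cite{OS}
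on fixed point algebras of compact groups.
The unital examples require separate arguments.

We keep the topological idea of R{\o}rdam, and replace this architecture
by a single algebra of creation operators on a Fock module.
None of the steps just listed is then needed.

\subsection*{Main results}
An action $\alpha\colon\Gamma\acts A$ is called pointwise outer
if no $\alpha_g$ with $g\neq e$ is implemented by a unitary in the multiplier algebra $\cM(A)$.
We abbreviate the universal coefficient theorem of \cite{RS} to UCT.

\begin{Thm}[cf.~\cite{Suz}, Theorem 1]\label{Thm:1}
Every countable group $\Gamma$ has an amenable, pointwise outer action on a \Cs-algebra $A$
such that each of $A$ and $A\rc\Gamma$
\begin{enumerate}[\upshape(i)]
\item is simple, separable, and nuclear, and satisfies the UCT,
\item contains an infinite projection and a nonzero finite projection.
\end{enumerate}
If $\Gamma$ is exact, for instance free, then $A$ can be taken unital.
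\end{Thm}

In \cite{Suz} the last assertion is proved for free groups.
Its extension to exact groups is optimal,
since only exact groups act amenably on unital \Cs-algebras (\cite{OS}, Corollary 3.6).
By adjoining further operators on the same Fock module, we also recover Suzuki's second theorem.

\begin{Thm}[\cite{Suz}, Theorem 2]\label{Thm:2}
Every countable exact group $\Gamma$ has an amenable, pointwise outer action on a \Cs-algebra $\tilde A$
such that each of $\tilde A$ and $\tilde A\rc\Gamma$
\begin{enumerate}[\upshape(i)]
\item is unital, simple, separable, and non-exact,
\item is properly infinite and contains a nonzero finite projection.
\end{enumerate}
\end{Thm}

The proof of Theorem \ref{Thm:1} rests on three observations.
First, compression by one creation operator moves any element of $A\rc\Gamma$
close to the commutative coefficient algebra.
This gives both simplicity statements and the outerness.
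Second, the Fock module is itself a direct sum of line bundles,
so the Euler class obstruction applies to it directly.
Third, $A\rc\Gamma$ is again a Toeplitz--Pimsner algebra.
Hence it is nuclear and satisfies the UCT, and its nuclearity forces the action to be amenable.

Several ideas are taken from earlier work.
The maps $\rho_j$, the line bundles twisting them, and Lemma \ref{Lem:Euler}
are R{\o}rdam's \cite{Ror}, here indexed by words so that $\Gamma$ permutes them.
Testing finiteness in the regular representation follows \cite{Ror} and \cite{Suz}.
The compression is modelled on Cuntz's treatment of $\mathcal O_\infty$ \cite{Cun77};
compare also Kumjian's simple Toeplitz--Pimsner algebras \cite{Kum}.
Equivariant Pimsner algebras were used by Meyer \cite{Mey},
and they are a source of amenable actions in \cite{OS} and \cite{SuzP}.
Mukohara and Suzuki \cite{MS} give general simplicity criteria for Pimsner algebras,
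refining results of Schweizer and Kitamura.
They also decompose stabilized Pimsner algebras as crossed products of the shape used in \cite{Ror} and \cite{Suz},
which explains the kinship between the two constructions.
A groupoid model of R{\o}rdam's algebra is given by Keuppens and Mart\'inez \cite{KM}.
The outside results which we actually use are stated in the next section.

\section{Preliminaries}
\subsection*{Notations}
We put $\IN=\{0,1,2,\ldots\}$.
The canonical unitaries of a reduced crossed product are denoted by $u_g$,
and $\precsim$ denotes Murray--von Neumann subequivalence.
Following \cite{AD}, an action $\alpha\colon\Gamma\acts A$ is amenable if,
for the center $\cZ$ of $A^{\ast\ast}$, there is an equivariant conditional expectation
$\ell^\infty(\Gamma,\cZ)\to\cZ$.
Here $(s\phi)(g)=\alpha_s(\phi(s^{-1}g))$ for $\phi\in\ell^\infty(\Gamma,\cZ)$.
This is the notion used in \cite{OS} and \cite{Suz}.

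All \Cs-correspondences below are separable and full, with a faithful non-degenerate left action.
Let $E$ be such a correspondence over a separable \Cs-algebra $C$, and let
\[\cF:=\bigoplus_{k\in\IN}E^{\otimes k},\qquad E^{\otimes 0}:=C,\]
be its Fock module.
For $\mu\in E^{\otimes k}$, let $T_\mu\in\IB(\cF)$ be the operator $\eta\mapsto\mu\otimes\eta$.
We identify $f\in C$ with $T_f$. Then $T_\mu T_\nu=T_{\mu\otimes\nu}$,
and $T_\mu^\ast T_\nu=\ip{\mu,\nu}$ when $\mu$ and $\nu$ have the same degree.
The Toeplitz--Pimsner algebra $\cT_E\subset\IB(\cF)$ is the closed linear span of the operators $T_\mu T_\nu^\ast$.
An approximate unit of $C$ is one for $\cT_E$.
Compression to $E^{\otimes0}$ is a conditional expectation $P\colon\cT_E\to C$.
It annihilates $T_\mu T_\nu^\ast$ unless both degrees are zero, and it satisfies
\begin{equation}\label{eq:P}
P(T_\mu^\ast aT_\mu)=\ip{\mu,a\mu}.
\end{equation}

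Compatible actions of $\Gamma$ on $C$ and $E$ induce an action on $\cF$.
Conjugation then gives an action $\alpha$ on $\IB(\cF)$, with $\alpha_g(T_\mu)=T_{g\mu}$.
We extend $P$ to $\cT_E\rc\Gamma$ by composing it with the canonical expectation onto $\cT_E$.

We regard points of the sphere $\IS^2$ as complex lines in $\IC^2$.
Let $W$ be a countable set and $Z=(\IS^2)^W$.
For a finite set $G\subset W$, let $L_G$ be the Hermitian line bundle on $Z$
whose fiber at $z$ is $\bigotimes_{w\in G}z_w$.
In particular $L_\emptyset$ is trivial.
For $w\in W$, let $h_w\in\IM_2(C(Z))$ be the projection onto $L_{\{w\}}$.

\subsection*{Facts}
We use the following general results.
\begin{enumerate}[(F1)]
\item An infinite projection $q$ in a simple \Cs-algebra is properly infinite
(\cite{Cun81}; \cite{Bla}, Proposition 6.11.3).
Being also full, it satisfies $p\precsim q$ for every projection $p$ in that algebra.
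\item If $C$ is nuclear, then so is $\cT_E$ (\cite{BO}, Theorem 4.6.25).
The inclusion $C\subset\cT_E$ is a KK-equivalence (\cite{Pim}, Theorem 4.4),
so the UCT also passes from $C$ to $\cT_E$.
\item In the equivariant situation, $\cT_E\rc\Gamma$ is the Toeplitz--Pimsner algebra
of the correspondence $E\rc\Gamma$ over $C\rc\Gamma$ (\cite{BKQR}, Theorem 3.2).
\item An action of a discrete group on a nuclear \Cs-algebra is amenable
if and only if the reduced crossed product is nuclear (\cite{AD}, Th\'eor\`eme 4.5).
\item A countable exact group $\Gamma$ acts amenably on some compact metrizable space
(\cite{Oz}; \cite{BO}, Theorem 5.1.7).
For every such action $\Gamma\acts Y$, the algebra $C(Y)\rc\Gamma$ is nuclear \cite{AD}
and satisfies the UCT (\cite{Tu}, Proposition 10.7).
\end{enumerate}
The last item is needed only for the unital examples.

The topological input is the following form of Proposition 4.5 in \cite{Ror}. We include the proof.
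\begin{Lem}\label{Lem:Euler}
Let $(G_\lambda)_{\lambda\in\Lambda}$ be a family of finite subsets of $W$
which has pairwise distinct representatives $w_\lambda\in G_\lambda$.
Then any continuous sections $\zeta_\lambda$ of $L_{G_\lambda}$, $\lambda\in\Lambda$, have a common zero.
\end{Lem}
\begin{proof}
Since $Z$ is compact, we may assume that $\Lambda$ is finite.
By fixing the coordinates outside $\bigcup_\lambda G_\lambda$, we may then assume that $W$ is finite.
In this case $H^\ast(Z;\IZ)=\IZ[t_w:w\in W]/(t_w^2:w\in W)$, where $t_w$ is the Euler class of $L_{\{w\}}$.
The Euler class of $\bigoplus_\lambda L_{G_\lambda}$ is
\[\prod_{\lambda\in\Lambda}\ \sum_{w\in G_\lambda}t_w.\]
The expansion of this product has non-negative coefficients
and contains the square-free monomial $\prod_\lambda t_{w_\lambda}$.
So the Euler class is nonzero, and every section of $\bigoplus_\lambda L_{G_\lambda}$ vanishes somewhere.
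\end{proof}

\section{Ingredients of the constructions}\label{section:ing}
Fix a countable group $\Gamma$. Both theorems use the following objects.

\begin{description}
\item[A $\Gamma$-space $X$ and a compact open set $K\subset X$]
In general, take $X=\Gamma$ with the left translation action, and $K=\{e\}$.
When $\Gamma$ is exact, take instead a compact metrizable amenable $\Gamma$-space $X$, and $K=X$.

\item[Letters and words]
Put $J:=\Gamma\times\IN$, and let $W$ be the set of finite words in the alphabet $J$,
including the empty word $\epsilon$.
The group acts freely on $J$ by $g(s,n)=(gs,n)$, and letterwise on $W$.
We identify $n\in\IN$ with the letter $(e,n)$.
For $G\subset W$ and $j\in J$, write $Gj:=\{wj:w\in G\}$.

\item[The coefficient algebra]
Put
\[Z:=(\IS^2)^W,\qquad Y:=X\times Z,\qquad C:=C_0(Y).\]
Let $\Gamma$ act on $Z$ by $(gz)_{gw}=z_w$, and diagonally on $Y$.
We pull $L_G$ and $h_w$ back to $Y$,
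and write $\cL_G$ for the Hilbert $C$-module of continuous sections of $L_G$ vanishing at infinity.

\item[Finite sets $F_j\subset W$ and points $y_j\in Y$]
Fix a countable dense set $Y_0\subset Y$.
Let $(F_n,y_n)_{n\in\IN}$ be a sequence of pairs of a finite subset of $W$ and a point of $Y_0$,
in which every such pair occurs infinitely often.
Arrange that $F_0=\emptyset$ and $y_0\in K\times Z$.
For $j=(g,n)$, put $F_j:=gF_n$ and $y_j:=gy_n$.

\item[Continuous maps $\rho_j\colon Y\to Y$]
Write $y_j=(x^j,z^j)$, and define $\rho_j(x,z):=(x^j,z')$, where
\[z'_w:=\begin{cases} z^j_w&\text{if }w\in F_j,\\ z_{wj}&\text{if }w\notin F_j.\end{cases}\]

\item[The correspondence $E$]
Let $E_j$ be the Hilbert module $\cL_{F_jj}$ with the left action $f\cdot\xi:=(f\circ\rho_j)\xi$.
Put
\[E:=\bigoplus_{j\in J}E_j.\]
Thus $\cF=\bigoplus_{w\in W}E_w$,
where $E_\epsilon:=C$ and $E_{j_1\cdots j_k}:=E_{j_1}\otimes_C\cdots\otimes_CE_{j_k}$.

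\item[The action on $E$]
The fiber of $L_G$ at $y$ is the same line as the fiber of $L_{gG}$ at $gy$.
Hence $(g\xi)(gy):=\xi(y)$ defines a map $E_j\to E_{gj}$.
Since $g\circ\rho_j=\rho_{gj}\circ g$, these maps form an action on $E$ compatible with that on $C$.
\end{description}

The map $\rho_j$ freezes the coordinates in $F_j$.
This makes its image small, but it also trivializes the line bundles at those coordinates.
The twist by $L_{F_jj}$ compensates for the loss.
The next lemma records the two effects.

\begin{Lem}\label{Lem:rho}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item For every non-empty open set $U\subset Y$, there are infinitely many $n\in\IN$
with $\rho_n(Y)\subset U$ and $F_n\neq\emptyset$.
\item For a finite set $G\subset W$ and $j\in J$, the Hilbert $C$-modules
$\cL_G\otimes_CE_j$ and $\cL_{(G\cup F_j)j}$ are isomorphic.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Pick $y=(x,z)\in U\cap Y_0$.
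There is a non-empty finite set $F\subset W$ such that $U$ contains every $(x,z')$ with $z'|_F=z|_F$.
Take any $n$ with $(F_n,y_n)=(F,y)$.

(b) The map $\sigma\otimes\xi\mapsto(\sigma\circ\rho_j)\otimes\xi$ identifies $\cL_G\otimes_CE_j$
with the module of sections of $\rho_j^\ast L_G\otimes L_{F_jj}$.
By the definition of $\rho_j$, we have $\rho_j^\ast L_G\cong L_{(G\setminus F_j)j}$.
Finally, $(G\cup F_j)j$ is the disjoint union of $(G\setminus F_j)j$ and $F_jj$.
\end{proof}

Each $E_j$ is full.
The left action on $E$ is faithful by (a),
and it is non-degenerate because each $\rho_j(Y)$ lies in the compact set $\{x^j\}\times Z$.
So $E$ meets our standing assumptions.

\section{Theorem \ref{Thm:1}}
\begin{proof}[Proof of Theorem \ref{Thm:1}]
Put $A:=\cT_E$ and $B:=A\rc\Gamma$.
Both algebras are separable. When $\Gamma$ is exact, $Y$ is compact and they are unital.
Define projections
\[p:=\chi_{K\times Z}\in C,\qquad q:=p\,h_{(e,0)}\in\IM_2(C).\]

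\begin{Cl}\label{Cl:nuc}
The algebras $A$ and $B$ are nuclear and satisfy the UCT, and $\alpha\colon\Gamma\acts A$ is amenable.
\end{Cl}
The algebra $C\rc\Gamma$ is nuclear and satisfies the UCT.
Indeed, for $X=\Gamma$, the change of variables $(x,z)\mapsto(x,x^{-1}z)$
identifies it with $\IK(\ell^2(\Gamma))\otimes C(Z)$.
In the other case (F5) applies, as $Y$ is an extension of the amenable $\Gamma$-space $X$.
Now (F2) and (F3) give the assertions on $A$ and $B$, and then (F4) gives amenability.

\medskip
The next claim is the compression argument.
\begin{Cl}\label{Cl:comp}
Let $b\in B$, and let $U\subset Y$ be a non-empty open set.
Then there are $n\in\IN$ and $c\in B$ such that $\rho_n(Y)\subset U$, $\|c\|<1$, and
\[T_\xi^\ast bT_\xi=T_\xi^\ast(P(b)+c)T_\xi\quad\text{for all }\xi\in E_n.\]
\end{Cl}
Consider first a monomial $b'=T_\mu T_\nu^\ast u_g$ with $\mu\in E_v$, $\nu\in E_w$, and $v,w\in W$.
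For $\xi\in E_n$ we have $g\xi\in E_{(g,n)}$ and
\[T_\xi^\ast b'T_\xi=(T_\xi^\ast T_\mu)(T_\nu^\ast T_{g\xi})u_g.\]
The submodules $E_j$ are mutually orthogonal and invariant under the left action.
So this product is zero in each of the following cases:
\begin{itemize}
\item $v$ begins with a letter other than $(e,n)$;
\item $w$ begins with a letter other than $(g,n)$;
\item $v=w=\epsilon$ and $g\neq e$.
\end{itemize}
If $(v,w,g)\neq(\epsilon,\epsilon,e)$, then $P(b')=0$, and one of these cases occurs for every large $n$.
Otherwise $P(b')=b'$. In either event,
\begin{equation}\label{eq:comp}
T_\xi^\ast b'T_\xi=T_\xi^\ast P(b')T_\xi\quad\text{for all }\xi\in E_n
\end{equation}
once $n$ is large enough.
Now take a finite sum $b'$ of monomials with $\|b-b'\|<1/2$.
By Lemma \ref{Lem:rho} (a), some $n$ satisfies both (\ref{eq:comp}) and $\rho_n(Y)\subset U$.
Then $c:=(b-b')-P(b-b')$ is as required.

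\begin{Cl}\label{Cl:simple}
The algebras $A$ and $B$ are simple.
\end{Cl}
Let $I$ be a nonzero closed ideal of $A$ or of $B$, and take a nonzero positive $b_0\in I$.
Its image $a\in A$ under the canonical faithful expectation is a nonzero positive operator on $\cF$.
Hence $\ip{\mu,a\mu}\neq0$ for some $w\in W$ and $\mu\in E_w$.
By (\ref{eq:P}), after rescaling $\mu$,
the positive element $b:=T_\mu^\ast b_0T_\mu\in I$ satisfies $\|P(b)\|>2$.
Apply Claim \ref{Cl:comp} to $b$ and $U=\{y\in Y:P(b)(y)>2\}$.
Taking real parts, we obtain
\[T_\xi^\ast bT_\xi=(P(b)\circ\rho_n)\ip{\xi,\xi}+T_\xi^\ast(\operatorname{Re}c)T_\xi
\geq2\ip{\xi,\xi}-\ip{\xi,\xi}=\ip{\xi,\xi}\]
for all $\xi\in E_n$.
The left hand side lies in $I$, and ideals are hereditary, so $\ip{\xi,\xi}\in I$.
As $E_n$ is full, $C\subset I$.
Thus $I$ contains an approximate unit of the whole algebra.

\begin{Cl}\label{Cl:outer}
The action $\alpha\colon\Gamma\acts A$ is pointwise outer.
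\end{Cl}
Suppose that $g\neq e$ and that a unitary $v\in\cM(A)$ implements $\alpha_g$.
Then the unitary $t:=v^\ast u_g\in\cM(B)$ commutes with $A$, and $P(pt)=0$.
Apply Claim \ref{Cl:comp} to $b=pt$ and $U=K\times Z$.
Since $p\circ\rho_n=1$, for $\xi\in E_n$ of norm one we get
\[\ip{\xi,\xi}t=T_\xi^\ast ptT_\xi=T_\xi^\ast cT_\xi.\]
The left hand side has norm one and the right hand side has smaller norm, a contradiction.

\medskip
It remains to examine the two projections.
\begin{Cl}\label{Cl:inf}
The projection $p$ is infinite in $A$, and hence in $B$.
\end{Cl}
Since $F_0=\emptyset$, the right module $E_0$ is a copy of $C$.
Let $\xi\in E_0$ correspond to $p$. Then $T_\xi^\ast T_\xi=p$.
Also $pT_\xi=T_\xi$, because $\rho_0(Y)\subset K\times Z$.
So $T_\xi T_\xi^\ast\leq p$, and equality fails because $P(T_\xi T_\xi^\ast)=0$.

\begin{Cl}\label{Cl:fin}
We have $p\oplus0\not\precsim q$ in $\IM_2(B)$.
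\end{Cl}
For non-empty words, define finite sets recursively by
\[G(j):=\{j\},\qquad G(wj):=(G(w)\cup F_j)j\qquad(j\in J,\ w\neq\epsilon).\]
By induction, $w\in G(w)$.
Since $h_j\cF^2\cong\cL_{\{j\}}\otimes_C\cF$, repeated use of Lemma \ref{Lem:rho} (b) gives
\begin{equation}\label{eq:sum}
\bigoplus_{j\in J}h_j\cF^2\cong\bigoplus_{j\in J}\ \bigoplus_{w\in W}\cL_{\{j\}}\otimes_CE_w
\cong\bigoplus_{w\in W\setminus\{\epsilon\}}\cL_{G(w)}.
\end{equation}
Fix $x\in K$. By Lemma \ref{Lem:Euler}, the components of any vector $\zeta$ in the last module
have a common zero on $\{x\}\times Z$.
Hence no vector of (\ref{eq:sum}) satisfies $\ip{\zeta,\zeta}=p$.

Let $B$ act on the Hilbert $C$-module $\bigoplus_{g\in\Gamma}\cF$ by the regular representation,
in which $a\in A$ acts on the $g$th summand as $\alpha_{g^{-1}}(a)$.
As $\alpha_{g^{-1}}(q)\leq h_{(g^{-1},0)}$, and as the letters $(g^{-1},0)$ are distinct,
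the range of $q$ in this representation is a submodule of (\ref{eq:sum}).
If $p\oplus0\precsim q$, then there is a column $v\in\IM_{2,1}(B)$ with $v^\ast v=p$ and $qv=v$.
Let $\eta$ be the vector $p\in E_\epsilon$ in the summand $g=e$.
Then $\zeta:=v\eta$ lies in the range of $q$, and $\ip{\zeta,\zeta}=\ip{\eta,p\eta}=p$.
This contradiction proves Claim \ref{Cl:fin}.

\medskip
Since $\IM_2(B)$ is simple, (F1) and Claim \ref{Cl:fin} show that $q$ is finite in $\IM_2(B)$.
Since $\IM_2(A)$ is simple, (F1) and Claim \ref{Cl:inf} show that $q$ is equivalent
to $q'\oplus0$ for some projection $q'\leq p$ in $A$.
Then $q'$ is nonzero, and it is finite in $B$ and so in $A$.
\end{proof}

\begin{Rem}
For the trivial group, the above is a proof of R{\o}rdam's theorem \cite{Ror} in the nuclear case.
For general $\Gamma$, the argument for Claim \ref{Cl:fin}, applied to the representation of $A$ on $\cF$,
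also shows that $\bigoplus_{g\in S}\alpha_g(q)$ is finite in $\IM_{2|S|}(A)$
for every non-empty finite set $S\subset\Gamma$.
This is the finiteness property which \cite{MZ} extracts from \cite{Suz}.
\end{Rem}

\section{Theorem \ref{Thm:2}}
By Lemma \ref{Lem:rho} (a), the compression argument can always use a letter $n$ with $F_n\neq\emptyset$.
So the letters with $F_n=\emptyset$ are free to carry a non-exact algebra.

\begin{proof}[Proof of Theorem \ref{Thm:2}]
Here $X$ is compact and $p=1$.
Consider the infinite set $M:=\{n\in\IN:(F_n,y_n)=(\emptyset,y_0)\}$.
Choose a separable non-exact \Cs-algebra $D_0\subset\IB(\ell^2(M))$,
for instance a copy of the full group \Cs-algebra of the free group of rank two.
Let $d\in D_0$ act as $d\otimes1$ on the summand
\begin{equation}\label{eq:M}
\bigoplus_{n\in M}E_n\otimes_C\cF=\ell^2(M)\otimes\cF
\end{equation}
of $\cF$, and as zero on its complement.
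Inside $\IB(\cF)$, put
\[R:=\mathrm C^\ast\Big(C\cup\bigcup_{g\in\Gamma}\alpha_g(D_0)\Big),\qquad
\tilde A:=\mathrm C^\ast(A\cup R).\]
These algebras are $\Gamma$-invariant.
Both $\tilde A$ and $\tilde B:=\tilde A\rc\Gamma$ are unital and separable.
They are non-exact because they contain $D_0$.

We have $R=C+D$, where $D$ is the ideal of $R$ generated by all $\alpha_g(D_0)$.
The following properties can be read off from the generators.
\begin{enumerate}[(R1)]
\item Each $r\in R$ preserves $E\subset\cF$, and $rT_\xi=T_{r\xi}$ for $\xi\in E$.
\item The ideal $D$ annihilates $E_\epsilon$, and also every $E_j$ with $F_j\neq\emptyset$.
\item The subalgebra $C(X)\subset C$ is central in $R$.
Indeed, it is $\Gamma$-invariant, and $f\in C(X)$ acts on (\ref{eq:M}) as the scalar $f(x^0)$.
\end{enumerate}

\begin{Cl}
Claims \ref{Cl:comp} to \ref{Cl:fin} hold with $\tilde A$, $\tilde B$ in place of $A$, $B$.
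\end{Cl}
By (R1), the monomials $b'=T_\mu rT_\nu^\ast u_g$, with $\mu\in E_v$, $\nu\in E_w$, and $r\in R$,
span a dense subspace of $\tilde B$.
Compression to $E_\epsilon$ defines $P\colon\tilde B\to\IB(E_\epsilon)=C$ as before,
and (\ref{eq:P}) holds for $a\in\tilde A$.
If $v$ or $w$ is non-empty, then both sides of (\ref{eq:comp}) vanish for large $n$, for the same reason as before.
Otherwise $b'=fu_g+du_g$ with $f\in C$ and $d\in D$.
The first term has already been treated.
For the second, (R2) shows that both sides of (\ref{eq:comp}) vanish whenever $F_n\neq\emptyset$.
So Claim \ref{Cl:comp} again follows from Lemma \ref{Lem:rho} (a).
The proofs of Claims \ref{Cl:simple} to \ref{Cl:fin} now apply word for word.

\medskip
As at the end of the proof of Theorem \ref{Thm:1}, we obtain a nonzero projection of $\tilde A$ which is finite in $\tilde B$.
The unit is properly infinite by (F1).
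Only amenability is left. Since (F4) is no longer available, we prove it by averaging the canonical shift.

Realize $\tilde A^{\ast\ast}$ as a von Neumann algebra on a Hilbert space $\fH$.
Let $\cZ$ be its center, and put $N:=R'\cap\tilde A^{\ast\ast}$.
Then $N$ is $\Gamma$-invariant, and it contains $\cZ$ and, by (R3), also $C(X)$.

\begin{Cl}\label{Cl:exp}
There is an equivariant unital positive map $\Phi\colon N\to\cZ$ which is the identity on $\cZ$.
\end{Cl}
Define an isometry $V\colon E\otimes_C\fH\to\fH$ by $V(\xi\otimes\eta)=T_\xi\eta$, and put $Q:=VV^\ast$.
This is the supremum of the range projections of all $T_\xi$, $\xi\in E$.
So $Q$ is a $\Gamma$-invariant element of $\tilde A^{\ast\ast}$, and $Q\in N$ by (R1).
Each $a\in N$ commutes with $C$, so we may put $\theta(a):=V(1\otimes a)V^\ast$.
This operator is determined by the relations
\[\theta(a)T_\xi=T_\xi a\quad(\xi\in E),\qquad\theta(a)(1-Q)=0.\]
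They show that $\theta(a)$ commutes with the commutant of $\tilde A^{\ast\ast}$ and, by (R1), with $R$.
Thus $\theta(a)\in N$.
They also show that $\theta$ is equivariant, and that $\theta(a)=aQ$ for $a\in\cZ$.
Therefore
\[\Theta(a):=\theta(a)+(1-Q)a(1-Q)\]
defines an equivariant unital positive map $N\to N$
which fixes $\cZ$ pointwise and satisfies $\Theta(a)T_\xi=T_\xi a$.
The averages $\Phi_k:=\frac1k\sum_{l=0}^{k-1}\Theta^l$ satisfy
\[\|T_\xi\Phi_k(a)-\Phi_k(a)T_\xi\|=\tfrac1k\|(\Theta^k(a)-a)T_\xi\|\longrightarrow0.\]
Let $\Phi$ be a point-ultraweak cluster point of $(\Phi_k)_k$.
Its range is a self-adjoint subspace of $N$ commuting with every $T_\xi$, and hence lies in $\cZ$.
This proves Claim \ref{Cl:exp}.

\medskip
As $\Gamma\acts X$ is amenable, there are continuous maps $m_i\colon X\to\mathrm{Prob}(\Gamma)$ with
\[\delta_i(s):=\sup_{x\in X}\|s\,m_i(x)-m_i(sx)\|_1\longrightarrow0\quad\text{for }s\in\Gamma.\]
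Let $m_{i,g}\in C(X)$ be the function $x\mapsto m_i(x)(g)$. Define
\[\Psi_i\colon\ell^\infty(\Gamma,\cZ)\to N,\qquad\Psi_i(\phi):=\sum_{g\in\Gamma}m_{i,g}\,\phi(g).\]
These maps are unital and positive, and they are the identity on $\cZ$.
Computing in the commutative algebra generated by $C(X)$ and $\cZ$, we find
\[\|\alpha_s(\Psi_i(\phi))-\Psi_i(s\phi)\|\leq\delta_i(s)\|\phi\|.\]
So a point-ultraweak cluster point $\Psi$ of $(\Psi_i)_i$ is equivariant.
Then $\Phi\circ\Psi\colon\ell^\infty(\Gamma,\cZ)\to\cZ$ is an equivariant conditional expectation,
and the action on $\tilde A$ is amenable.
\end{proof}

\end{document}
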